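\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\G}{\widehat{\g}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\Ur}{U^{\on{res}}_\ep}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\Yb}{{\mathbf Y}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\Fr}{\on{Fr}}
\newcommand{\rk}{\on{rk}}

\begin{document}

\title[Langlands duality at roots of unity]{Langlands duality for
quantum affine algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

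\begin{abstract}
We construct isomorphisms between the Grothendieck rings of restricted
quantum affine algebras of different types, taken at roots of unity of
different orders. They preserve the classes of irreducible modules and
are given on $\ep$--characters by explicit birational substitutions.
\end{abstract}

\maketitle

\section{Introduction}

Frenkel and Mukhin \cite{FM2} introduced the $\ep$--characters of the
restricted quantum affine algebra $\Ur\G$ at a root of unity
$\ep$. Their theory depends on whether the order $l$ of $\ep^2$ is
divisible by the lacing number $r$ of $\g$. When it is, the Frobenius
homomorphism leads to the twisted affine algebra $\G^L$, the Langlands
dual of $\G$. This case and the twisted algebras were postponed in
\cite{FM2}. The characters of the modules that stay irreducible over
the small quantum group were also left undetermined beyond
${\mathfrak{sl}}_2$.

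In this paper we show that the appearance of the dual algebra is part
of a duality involving all irreducible modules. Let $\g$ be
non-simply-laced of rank $n$. Write $\G^L=\Delta^{(r)}$, where $\Delta$
is a simply-laced diagram with $N$ vertices. Let $l,l'$ be as in the
following table.
$$
\begin{array}{c|cccc}
\g & B_n & C_n & F_4 & G_2\\ \hline
\Delta & A_{2n-1} & D_{n+1} & E_6 & D_4\\
(l,l') & ((2n-1)j,\,nj) & ((n+1)j,\,nj) & (3j,\,2j) & (2j,\,j)\\
 & j\geq2 & j\geq2 & j\geq2 & j\geq4
\end{array}
$$
Denote by $\Rep_0$ the Grothendieck ring of finite-dimensional modules
whose spectral parameters lie in one standard lattice (Section
\ref{words}). The full Grothendieck ring is the tensor product of the
spectral shifts of $\Rep_0$. Our main result, Theorem \ref{main}, gives
ring isomorphisms
\begin{align*}
\Rep_0\Ur\G&\simeq\Rep_0U^{\on{res}}_{\ep'}\G^L &&\text{if } r\nmid l
\text{ and $\ep'^2$ has order } rl',\\
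\Rep_0\Ur\G&\simeq\Rep_0U^{\on{res}}_{\ep'}\Delta^{(1)} &&\text{if }
r\mid l \text{ and $\ep'^2$ has order } l',
\end{align*}
which are {\em bijective on the classes of irreducible modules}. Thus
the two algebras have the same tensor product multiplicities. Highest
weights are matched by a piecewise linear map, and $\ep$--characters by
a birational substitution. Frobenius pull-backs correspond to Frobenius
pull-backs. In particular, for $r\mid l$ the modules that come from
$\G^L$ become the ordinary Frobenius pull-backs of type $\Delta$.

The two rings are polynomial in $ln$ and $l'N$ variables, so no
isomorphism exists unless $ln=l'N$. The table contains all solutions of
this equation except the smallest one (the three smallest for $G_2$).
We do not treat those, and we do not construct an equivalence of
categories.

For generic $q$, a Langlands duality of $q$--characters was proposed in
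\cite{FH}. Isomorphisms of Grothendieck rings were obtained for certain
subcategories in \cite{KO,OS}, and between types $B$ and $A$ in
\cite{KKO}. The closest work to ours is \cite{FHOO1,FHOO2}. There the
quantum Grothendieck rings of $\g$ and $\Delta$ are identified, together
with their canonical bases, and braid moves are turned into
substitutions of the variables $Y_{i,a}$. We borrow the latter
idea. These results do not imply ours, since irreducible modules become
reducible at $q=\ep$, and non-trivial Frobenius pull-backs have no
generic counterpart. At roots of unity, the irreducible characters in
the simply-laced case were found by Nakajima \cite{Na}, and an analogous
algorithm for the other untwisted types was conjectured in
\cite{H1}. Our proof uses neither.

The proof has three steps. First, we describe the irreducible
characters of the small quantum group in terms of a quiver attached to a
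periodic word in the vertices of $\Delta$. This builds on the residue
pairings and quiver moduli used by Negu\c{t} for generic $q$
\cite{N1,N2,N3}; see also \cite{NW}. Second, we show that the
description is compatible with braid moves, which connect the words of
the two algebras. Third, we treat the Frobenius pull-backs in the two
cases that we need and that are missing from \cite{FM2}.

\section{Definitions}

\subsection{Root data}

Let $\si$ be an automorphism of $\Delta$ of order $r$. We consider three
affine algebras, each with a root of unity $\ep$:
\begin{itemize}
\item[(I)] $\G$, with $\ep^2$ of order $l$;
\item[(II)] $\Delta^{(1)}$, with $\ep^2$ of order $l'$;
\item[(III)] $\G^L=\Delta^{(r)}$, with $\ep^2$ of order $rl'$.
\end{itemize}
Until Section \ref{duality} we fix one of them. Its Cartan matrix is
$(C_{ij})_{i,j\in\hat I}$, where $\hat I=I\sqcup\{0\}$. In case (II),
$I=\Delta$. Otherwise $I$ is the set of $\si$--orbits in $\Delta$, and
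we choose representatives forming a path. The free orbits are the long
nodes in case (I) and the short nodes in case (III).

Put $q_i=q^r$ for the long nodes in cases (I), (III), and $q_i=q$
otherwise. Put $d_i=r$ for the long nodes in case (III), and $d_i=1$
otherwise. Let $\ep_i$ be the value of $q_i$ at $q=\ep$, and $l_i$ the
order of $\ep_i^2$. We assume that
\begin{equation}\label{hyp}
l_i>\max(2,-C_{ij})\qquad(i,j\in\hat I).
\end{equation}
This holds for all the orders in the table.

\subsection{Quantum affine algebras}

Let $U_q$ be the quantum affine algebra of level zero, with generators
$e_i,f_i,k_i^{\pm1}$. The coproducts of $e_i$ and $f_i$ are
$e_i\otimes1+k_i\otimes e_i$ and $f_i\otimes k_i^{-1}+1\otimes f_i$.

We recall the Drinfeld generators $x^\pm_{i,p}$, $i\in I$, $p\in d_i\Z$,
from \cite{B,Da,H2}. Up to sign, they are the images of $e_i,f_i$ under
the translations in the extended affine braid group. For fixed $i$ they
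generate, with $k_i^{\pm1}$, a copy of
$U_{q_i}\widehat{\mathfrak{sl}}_2$. Let $\phi_i^\pm(z)$ be its Cartan
currents, which are series in $z^{\mp d_i}$. Let ${\mathcal P}_i(u)$ be
the series whose eigenvalue on a highest weight vector is the $i$-th
Drinfeld polynomial.

Eigenvalues are recorded by Laurent monomials in variables $Y_{i,a}$,
where $Y_{i,a}$ depends only on $a^{d_i}$ and has weight $\om_i$. It
contributes the factors
$$
1-a^{d_i}u\qquad\text{and}\qquad
\frac{q_iz^{d_i}-a^{d_i}}{z^{d_i}-q_ia^{d_i}}
$$
to the eigenvalues of ${\mathcal P}_i(u)$ and $\phi_i^\pm(z)$. We write
$\psi_i^m(z)$ for the eigenvalue of $\phi_i^\pm(z)$ given by a monomial
$m$. In case (III), the notation is extended to all $i\in\Delta$ by
$Y_{\si i,\om a}=Y_{i,a}$, with $\om$ a primitive $r$-th root of
unity. Set
\begin{align*}
A_{i,a}&=Y_{i,aq_i^{-1}}Y_{i,aq_i}\prod_{j\in I,\,j\sim i}\
\prod_{s=0}^{-C_{ji}-1}Y^{-1}_{j,aq^{C_{ji}+1+2s}}&&\text{in case (I)},\\
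A_{i,a}&=Y_{i,aq^{-1}}Y_{i,aq}\prod_{j\in\Delta,\,j\sim i}Y_{j,a}^{-1}
&&\text{in cases (II), (III)},
\end{align*}
where $\sim$ denotes adjacency. Let $g_{ij}(z,w)=\psi_i^m(z)$ for
$m=A_{j,w}^{-1}$, and $x_j^-(w)=\sum_px^-_{j,p}w^{-p}$. Then
\begin{equation}\label{rel}
\begin{split}
[x^+_{i,p},x_j^-(w)]&=\delta_{ij}\,w^p\,
\frac{\phi_i^+(w)-\phi_i^-(w)}{q_i-q_i^{-1}},\\
\phi_i^\pm(z)\,x_j^-(w)&=g_{ij}(z,w)\,x_j^-(w)\,\phi_i^\pm(z).
\end{split}
\end{equation}
Likewise, conjugation by ${\mathcal P}_i(u)$ multiplies $x_j^-(w)$ by the
eigenvalue of ${\mathcal P}_i(u)$ given by $A_{j,w}^{-1}$.

\subsection{Finite-dimensional representations of $\Ur$}

Let $\Ur$ be the specialization of Lusztig's integral form. All modules
are finite-dimensional and of type 1, so they are graded by weights.

For $i\in I$, the restricted form of the $i$-th rank one subalgebra
gives a subalgebra $U_i=U_i^-U_i^0U_i^+$ of $\Ur$ \cite{CP}. Here
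$U_i^\pm$ is generated by the divided powers of the $x^\pm_{i,p}$, and
$U_i^0$ contains the coefficients of ${\mathcal P}_i(u)$. Let $U^\pm,U^0$
be generated by all the $U_i^\pm$, $U_i^0$ respectively. The
$\ep$--character $\chi_\ep(V)$ lists the generalized eigenvalues of
$U^0$ on $V$.

\begin{prop}\label{basic}
The algebra $\Ur$ and its subalgebra $U^-U^0U^+$ have the same image in
every module. The irreducible modules are the highest weight modules
$V(m)$, where $m$ runs over the dominant monomials. The Grothendieck
ring is freely generated by the $V(Y_{i,a})$, and $\chi_\ep$ is an
injective ring homomorphism compatible with the specialization of
$q$--characters.
\end{prop}

\begin{proof}
In cases (I), (II) this is contained in \cite[Sections 2, 3]{FM2}. We
explain case (III).

Over $\C[q^{\pm1}]$, the rank one shuffle realization identifies each
weight component of $U_j^\pm$ with a full ring of symmetric Laurent
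polynomials: ordered products of divided powers become Hall--Littlewood
polynomials, up to units. Conjugation by the generating series of $U^0$
is multiplication by symmetric series. Hence $U^0U^\pm=U^\pm
U^0$. Since $U_i^+$ commutes with $U_j^-$ for $i\ne j$, the space
$U^-U^0U^+$ is an algebra.

Consider the elements of $\Ur$ that act on each module as some element
of this algebra does. They form a subalgebra stable under
translations. It is also stable under Lusztig's automorphisms $T_j$,
$j\in I$, because on a module $T_j$ is conjugation by an element of the
image of $U^-U^0U^+$. These automorphisms generate the extended affine
braid group, and $e_0,f_0$ are conjugate under this group to $e_i,f_i$
for some $i\in I$. So our subalgebra is all of $\Ur$.

It follows that an irreducible module is a highest weight module. Its
highest weight is a dominant monomial by the rank one case. The
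fundamental modules of $U_q$ have global bases \cite{K}, so they can be
specialized, and every $V(m)$ is the top composition factor of a tensor
product of such specializations. By induction on the weight, these
tensor products form a basis of the Grothendieck ring. The remaining
assertions follow from the multiplicativity of twisted $q$--characters
\cite{H2}.
\end{proof}

\subsection{Periodic words}\label{words}

Let $\nu$ be a power of $\si$. A {\em periodic word} with twist $\nu$
and period $L$ is a sequence $\w=(i_t)_{t\in\Z}$ that contains every
vertex of $\Delta$ and satisfies $i_{t+L}=\nu(i_t)$. Let $t^+$ be the
next position after $t$ carrying the same letter. Let $M_\w$ be the
group of Laurent monomials $m=\prod Y_t^{m_t}$, $t\in\Z/L$. Define
$$
A_t=Y_tY_{t^+}\prod_{t<s<t^+,\ i_s\sim i_t}Y_s^{-1},\qquad
\theta_t(m)=m_t-m_{t^+},\qquad b_{ts}=\theta_s(A_t^{-1}).
$$
The matrix $B_\w=(b_{ts})$ is skew-symmetric. Indeed, before reduction
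modulo $L$, we have $b_{ts}=1$ exactly when $t=s^+$, or when
$i_s\sim i_t$ and $t<s<t^+<s^+$. The transposed entries are $-1$, and
the others vanish.

The orbits of $t\mapsto t^+$ in $\Z/L$ are called {\em rows}. They
correspond to the $\nu$--orbits in $\Delta$. For a row $\rho$, put
$\Yb_\rho=\prod_{t\in\rho}Y_t$. The monomials with $\theta(m)=0$ are the
products $\Yb^\la=\prod\Yb_\rho^{\la_\rho}$. A dominant monomial is {\em
acyclic} if no $\Yb_\rho$ divides it. Every monomial is uniquely the
product of an acyclic one and some $\Yb^\la$.

We attach a word to each of our algebras.

In case (I), let $b=j_1\dots j_n$ be the path of representatives,
starting at the long end. The word is $\dots b\,\si(b)\,\si^2(b)\dots$,
with $L=ln$ and $\nu=\si^l$. Put $\xi_1=0$. Put $\xi_{s+1}=\xi_s+r$ if
$j_s,j_{s+1}$ are both long, and $\xi_{s+1}=\xi_s+1$ otherwise. The
$s$-th letter of the block $\si^u(b)$ receives the variable
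$Y_{j_s,\ep^{\xi_s+2u}}$.

In cases (II), (III), fix a bipartition $\xi:\Delta\to\{0,1\}$. It is
$\si$--invariant. Let $c$ list the vertices of $\Delta$, those with
$\xi=0$ first. The word is $\dots c^{l'}\nu(c)^{l'}\dots$, with
$L=l'N$. Here $\nu=1$ in case (II), and $\nu=\si^e$ with
$\ep^{2l'}=\om^e$ in case (III). The letter $i$ in the $u$-th block of
length $N$ receives the variable $Y_{i,\ep^{\xi(i)+2u}}$.

In each case we get $L$ distinct variables, and a row lying over $i\in
I$ has $l_i$ elements. Comparing the formulas, we see that
$A_t=A_{i,c_t}$ for some $c_t\in\C^\times$. For $m\in M_\w$, the
function $\psi_i^m$ has a pole of order $\theta_t(m)$ at $c_t$. Up to
$d_i$-th roots of unity, it has no other zeros or poles.

The $q$--characters of the fundamental modules attached to the $Y_t$
specialize to elements of $\Z[M_\w]$ \cite{FM1,H2}. Therefore the
classes of the $V(m)$, with $m\in M_\w$ dominant, span a subring
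$\Rep_0\Ur$. It is freely generated by the $V(Y_t)$.

\section{The $\ep$--characters}

\subsection{Framed quivers}

Let $Q$ be a finite quiver without loops on the vertex set
$S\sqcup\{\infty\}$, with $a_{st}$ arrows from $s$ to $t$. For $s,t\in
S$ put
$$
b_{st}=a_{st}-a_{ts},\qquad \theta_s=a_{\infty s}-a_{s\infty}.
$$
A representation $V$ with $V_\infty=\C$ is {\em stable} if $V_\infty$
generates it. The stable representations of dimension $v\in\Z_{\geq0}^S$
have a smooth moduli space $\MM(Q,v)$. It is projective over the affine
quotient, and scaling the arrows contracts that quotient to a point.

For a smooth variety $X$, let $\rk X$ be the rank of
$H^*_c(X,\C)\to H^*(X,\C)$.

We first express $\rk\MM(Q,v)$ by residues. Put
$\zeta_{st}(z,w)=(z-w)^{a_{ts}-\delta_{st}}$. An {\em ordering} of $v$
is a sequence ${\bf s}=(s_1,\dots,s_D)$ containing each $s$ exactly
$v_s$ times. For an ordering ${\bf t}$ and a polynomial
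$f'(z_1,\dots,z_D)$, set
\begin{equation}\label{ups}
\Upsilon_{\bf t}(f')=\on{Sym}\Big[f'\prod_{b<a}
\zeta_{t_bt_a}(z_b,z_a)\Big],
\end{equation}
where we symmetrize over the variables belonging to the same
vertex. Define a bilinear form on
$\bigoplus_{\bf s}\C[z_1,\dots,z_D]$ by
\begin{equation}\label{form}
\langle({\bf s},f),({\bf t},f')\rangle=\on{Res}\
\frac{f\cdot\Upsilon_{\bf t}(f')\cdot\prod_az_a^{-\theta_{s_a}}}
{\prod_{b<a}\zeta_{s_as_b}(z_a,z_b)}.
\end{equation}
Here the variables of $\Upsilon_{\bf t}(f')$ are relabeled according to
${\bf s}$, and $\on{Res}$ is the coefficient of $(z_1\cdots z_D)^{-1}$ in
the expansion for $|z_1|\ll\dots\ll|z_D|$.

\begin{lem}\label{residue}
The form \eqref{form} has rank $\rk\MM(Q,v)$. This number depends only on
$B=(b_{st})$, $\theta$ and $v$.
\end{lem}

\begin{proof}
Let $\on{Fl}_{\bf s}$ parametrize the chains of surjections
$V^D\to\dots\to V^0=V_\infty$ of stable representations, in which the
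kernel of $V^a\to V^{a-1}$ is a line at the vertex $s_a$. Let $z_a$ be
the first Chern class of this line. Given $V^{a-1}$, a choice of $V^a$
is a one-dimensional quotient of the kernel of the surjection
$\bigoplus_{t\to s_a}V_t^{a-1}\to V_{s_a}^{a-1}$. So $\on{Fl}_{\bf s}$
is a tower of projective bundles, its cohomology is generated by the
$z_a$, and
$$
\int_{\on{Fl}_{\bf s}}h=\on{Res}\
\frac{h\cdot\prod_az_a^{-a_{\infty s_a}}}
{\prod_{b<a}\zeta_{s_as_b}(z_a,z_b)}.
$$

The central fiber of $\MM=\MM(Q,v)$ consists of the nilpotent
representations, so it is the union of the images of the
$\on{Fl}_{\bf s}$. It is compact and has the cohomology of the smooth
variety $\MM$, hence this cohomology is pure. By \cite[8.2.5]{De}, the
map $H^*(\MM)\to\bigoplus H^*(\on{Fl}_{\bf s})$ is injective. Dually,
$H_c^*(\MM)$ is spanned by push-forwards from the $\on{Fl}_{\bf s}$.

In the bundle of complete flags of the $V_s$ over $\MM$, the variety
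$\on{Fl}_{\bf t}$ is cut out transversally by the vanishing of the arrows
into $\infty$ and of the matrix entries from line $a$ to line $b<a$. As
in \cite{KS}, the push-forward of $f'$ to $H^*(\MM)$ is therefore
$\pm\Upsilon_{\bf t}(f')\prod_az_a^{a_{t_a\infty}}$. Thus \eqref{form} is
the intersection form on a spanning set of $H^*_c(\MM)$, up to signs
depending on ${\bf t}$. This proves the first assertion.

Adding a 2--cycle through $\infty$ does not change
\eqref{form}. Adding one between $s,t\in S$ multiplies the numerator and
the denominator by the same symmetric polynomial, up to signs depending
on ${\bf t}$ and on ${\bf s}$ respectively. This proves the second.
\end{proof}

We may therefore define
$$
F_{B,\theta}(y)=\sum_v\rk\MM(Q,v)\,\prod_{s\in S}y_s^{v_s}.
$$
For a periodic word $\w$ and $m\in M_\w$, we put
\begin{equation}\label{chim}
\chi_m=m\cdot F_{B_\w,\theta(m)}\big((A_t^{-1})_{t\in\Z/L}\big),
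\end{equation}
provided that the series is a polynomial. Note that
$\chi_{m\Yb^\la}=\chi_m\Yb^\la$ and $\chi_1=1$.

\subsection{The $\ep$--characters of acyclic modules}

Let $\w$ be the word of our algebra. Let $\uu\subset\Ur$ be generated by
the $x^\pm_{i,p}$ and $k_i^{\pm1}$. By \eqref{hyp}, the braid group
preserves the subalgebra generated by the $e_i,f_i,k_i^{\pm1}$,
$i\in\hat I$. Hence that subalgebra contains $\uu$.

The next lemma extends \cite[Theorem 9.2]{CP} and
\cite[Proposition 2.7]{FM2} to case (III).

\begin{lem}\label{small}
If $m$ is acyclic, then $V(m)$ has no proper non-zero graded
$\uu$--submodules.
\end{lem}

\begin{proof}
Let $x=(x^\pm_{i,p})^{(l_i)}$. We claim that
\begin{equation}\label{normal}
x\uu+\uu=\uu x+\uu.
\end{equation}
For $j\neq i$, the higher Serre relation of order $l_i>-C_{ij}$
\cite[7.1]{L} shows that $e_i^{(l_i)}$ commutes with $e_j$ up to a
non-zero scalar, modulo polynomials in $e_i,e_j$. It commutes with $e_i$
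and $f_j$, and its commutator with $f_i$ is a polynomial in
$e_i,k_i^{\pm1}$. The same holds with $e$ and $f$
interchanged. Applying translations, we can move $x$ past the generators
of $\uu$ with $j\neq i$. For $j=i$ we use these relations in
$U_{\ep_i}\widehat{\mathfrak{sl}}_2$, whose Drinfeld generators are
polynomials in its Chevalley generators because $l_i>2$. This proves
\eqref{normal}.

Let $v_0$ be the highest vector of $V(m)$, of weight $\mu$. By
Proposition \ref{basic}, $U_iv_0$ is an irreducible $U_i$--module, and it
contains all vectors of weights $\mu-p\al_i$. Its Drinfeld polynomial is
acyclic, so it is irreducible over $\uu\cap U_i$ by the rank one case of
\cite[Proposition 2.7]{FM2}. Hence $xv_0\in\uu v_0$. By \eqref{normal},
$\uu v_0$ is stable under $U^-$, so it equals $V(m)$.

Let $V'$ be the largest graded $\uu$--submodule with $V'_\mu=0$. Then
$V'\cap U_iv_0=0$, so $xV'$ has no component of weight $\mu$. By
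\eqref{normal}, $xV'+V'$ is a $\uu$--submodule, hence it equals
$V'$. Thus $V'$ is stable under $U^+$ and misses $v_0$. This forces
$V'=0$.
\end{proof}

\begin{thm}\label{acyclic}
The series $F_{B_\w,\theta(m)}$ is a polynomial for every $m\in M_\w$. If
$m$ is acyclic, then $\chi_\ep(V(m))=\chi_m$.
\end{thm}

\begin{proof}
It suffices to consider acyclic $m$. We follow the method of
\cite{N1}. For generic $q$ write
$g_{ij}(z,w)=\zeta_{ji}(w,z)/\zeta_{ij}(z,w)$, in lowest terms if
$i\ne j$, and with
$$
\zeta_{ii}(z,w)=\frac{z^{d_i}-q_i^{-2}w^{d_i}}{z^{d_i}-w^{d_i}}.
$$
Now set $q=\ep$, and define $\Upsilon_{\bf j}$ by \eqref{ups} for
sequences ${\bf j}$ in $I$. Associate to the monomial
$f'=\prod z_a^{p_a}$ the vector
$x^-_{j_D,p_D}\cdots x^-_{j_1,p_1}v_0$, and extend linearly. Let $\oint$
denote the sum of the residues in $\C^\times$.

By \eqref{rel}, up to a non-zero constant, $x^+_{i,p}$ sends $f'$ to
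$$
\sum_{a:\,j_a=i}\oint z_a^p\,f'\,\psi_i^m(z_a)
\prod_{b<a}g_{ij_b}(z_a,z_b)\,\frac{dz_a}{z_a}.
$$
Fix a variable $z$ of color $i$ in $H=\Upsilon_{\bf j}(f')$, and sort the
terms of the symmetrization by the position of $z$. We find that the
corresponding operation on $H$ is
$$
H\mapsto\oint\frac{z^p\,\psi_i^m(z)\,H}{\prod_b\zeta_{ij_b}(z,z_b)}\,
\frac{dz}{z},
$$
with the product taken over the remaining variables. So the coefficients
of $v_0$ obtained by applying $D$ raising operators are
\begin{equation}\label{global}
\oint\frac{dz_1}{z_1}\cdots\oint\frac{dz_D}{z_D}\
\frac{f\cdot\Upsilon_{\bf j}(f')\cdot\prod_a\psi^m_{i_a}(z_a)}
{\prod_{b<a}\zeta_{i_ai_b}(z_a,z_b)},
\end{equation}
where $f$ is a Laurent polynomial in the $z_a^{d_{i_a}}$. By Lemma
\ref{small}, $V(m)$ is the quotient of the space of pairs $({\bf j},f')$
by the kernel of this pairing.

The poles in $z_1$ are among the points $c_t$, up to $d_i$-th roots of
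unity. If $z_1,\dots,z_{a-1}$ run over small circles around such points,
then the poles in $z_a$ again cluster around the points $c_t$, and we
enclose them by larger small circles. Hence \eqref{global} is a finite
sum, over sequences ${\bf s}$ in $\Z/L$, of iterated residues at
$(c_{s_1},\dots,c_{s_D})$. Each involves finite jets of $f$ and $f'$.
Jets at distinct points can be prescribed independently. Therefore
$V(m)$ is a direct sum of pieces indexed by the multiplicity vectors $v$
of the sequences, and the dimension of each piece is the rank of the
corresponding local pairing.

Use the coordinate $z/c_s-1$ near $c_s$. Let $a_{ts}$ be the number of
linear factors of the numerator of $\zeta_{ij}$ that vanish at
$(c_s,c_t)$. Then $a_{ss}=0$, since $\ep_i^2\ne1$. The difference
$a_{ts}-a_{st}$ is the order of the pole of $g_{ij}(z,c_t)$ at $c_s$,
which is $\theta_s(A_t^{-1})=b_{ts}$. Locally, $\zeta_{ij}$ and
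$\psi_i^m$ are $\zeta_{st}$ and $z^{-\theta_s(m)}$ times invertible power
series. These series can be absorbed in $f$ and $f'$, separately for
each ordering. So the local pairing is \eqref{form}, and Lemma
\ref{residue} gives its rank.

Finally, $U^0$ acts on $f'$ through multiplication by symmetric Laurent
polynomials. Evaluating them at the points $c_t$, we see that the piece
indexed by $v$ has generalized eigenvalue $m\prod_tA_t^{-v_t}$.
\end{proof}

\subsection{Mutations}

We use the following description of $\rk$, as in \cite{Na}. Let $X$ be
smooth, and let $\pi:X\to Z$ be a proper $\C^\times$--equivariant map to
an affine variety contracted to a point $0$. Then
\begin{equation}\label{sky}
\rk X=\text{the number of shifted skyscraper sheaves at $0$ in }R\pi_*\C.
\end{equation}
Indeed, $H_c^*(X)\to H^*(X)$ is the map from the costalk of $R\pi_*\C$ at
$0$ to its stalk. This complex is semisimple by the decomposition
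theorem \cite{BBD}. For any other simple perverse summand, the costalk
lies in positive degrees and the stalk in negative degrees.

Write $[a]_+=\max(a,0)$. Fix $p\in S$. The {\em mutation} $(B',\theta')$
of $(B,\theta)$ at $p$ changes the signs of $b_{ps},b_{sp},\theta_p$, and
for $s,t\ne p$ it is given by
\begin{align*}
b'_{ts}&=b_{ts}+[b_{pt}]_+b_{ps}+[b_{ps}]_+b_{tp},\\
\theta'_s&=\theta_s+[\theta_p]_+[b_{ps}]_+-[-\theta_p]_+[b_{sp}]_+.
\end{align*}
Put
\begin{equation}\label{yprime}
y_p'=y_p^{-1},\qquad
y_s'=y_s\,y_p^{[b_{ps}]_+}(1+y_p)^{b_{sp}}\quad(s\neq p).
\end{equation}

\begin{prop}\label{mutation}
If one of $F_{B,\theta}$, $F_{B',\theta'}$ is a polynomial, then so is the
other, and
$$
F_{B,\theta}(y)=y_p^{[-\theta_p]_+}(1+y_p)^{\theta_p}\,F_{B',\theta'}(y').
$$
\end{prop}

This is the transformation rule of cluster $F$--polynomials. The use of
wall-crossing and of a cubic potential below is modeled on
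\cite{DWZ,Ng}.

\begin{proof}
Choose $Q$ with no 2--cycles through $p$, and fix the dimensions $v_s$,
$s\neq p$. Let $V_+=\bigoplus_{s\to p}V_s$ and
$V_-=\bigoplus_{p\to s}V_s$, of dimensions $n_+$ and $n_-$. The vertex
$\infty$ is included in these sums. Let $\bar Q$ be obtained by deleting
$p$ and adding an arrow for each path $s\to p\to t$. It has no loops. On
its moduli space $\bar\MM$, the new arrows form a map
$\gamma:V_+\to V_-$.

Let $X^+_d\to\bar\MM$ parametrize the subspaces of $\ker\gamma$ of
codimension $d$ in $V_+$. Let $X^-_d\to\bar\MM$ parametrize the
$d$--dimensional subspaces of $V_-$ containing $\on{im}\gamma$. A
representation of $Q$ is stable exactly when $V_+\to V_p$ is onto and the
induced representation of $\bar Q$ is stable. So $X_d^+=\MM(Q,v)$ with
$v_p=d$. Put $P^\pm_Q(t)=\sum_d\rk X^\pm_d\,t^d$.

{\em Step 1.} We show that
\begin{equation}\label{wall}
P_Q^+(t)=(1+t)^{n_+-n_-}P_Q^-(t).
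\end{equation}
By symmetry, assume that $n_+\geq n_-$. Both families are smooth
pull-backs of the analogous $GL_{n_+}\times GL_{n_-}$--equivariant
families over $\on{Hom}(\C^{n_+},\C^{n_-})$. Over a matrix of rank $j$,
the fibers are the Grassmannians $\on{Gr}(d-j,n_\pm-j)$. The locus of rank
$j$ has codimension $(d-j)(n_++n_--d-j)$ in the locus of rank $\leq
d$. Hence $X^-_d$ is a small resolution of the latter, and its direct
image is the intersection complex $\on{IC}_d$.

The stabilizers are connected, so the direct image of $X_d^+$ is a sum of
shifts of the $\on{IC}_e$. The total dimensions of the stalks determine
the multiplicities. The identity
$$
\binom{n_+-j}{d-j}=\sum_e\binom{n_+-n_-}{d-e}\binom{n_--j}{e-j}
$$
shows that they are $\binom{n_+-n_-}{d-e}$. Pushing forward to the affine
quotient of $\bar\MM$ and using \eqref{sky}, we get \eqref{wall}.

{\em Step 2.} Let $Q'$ be obtained from $\bar Q$ by restoring $p$ with its
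arrows reversed, so that we have maps $\al:V_-\to V_p'$ and
$\beta:V_p'\to V_+$. It has the invariants $B',\theta'$, no loops, and no
2--cycles through $p$. Let $X'_d$ be its moduli space with
$\dim V'_p=n_--d$. We show that
\begin{equation}\label{ineq}
\rk X_d'\leq\rk X_d^-.
\end{equation}
Consider the function $W=\on{tr}(\al\gamma\beta)$ on $X'_d$. Stability
makes $\al$ surjective, so the critical locus is
$\{\beta=0,\ \al\gamma=0\}$. Taking $\ker\al$ identifies it with
$X^-_d$. In the normal directions, $W$ is the perfect pairing between
$\al\gamma$ and $\beta$. Hence the sheaf of vanishing cycles of $W$ is a
shifted constant sheaf on $X^-_d$.

The function $W$ comes from the affine quotient. Vanishing cycles
commute with proper direct images, and they preserve the skyscraper sheaf
at $0$ up to shift. So \eqref{ineq} follows from \eqref{sky}.

{\em Step 3.} Apply the same construction to $Q'$. The result $Q''$ is $Q$
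with some 2--cycles added, so $P^+_{Q''}=P^+_Q$ by Lemma
\ref{residue}. With $e=n_+-n_-$, the first two steps give
$$
P^+_Q(1)=2^eP_Q^-(1)\geq2^eP^+_{Q'}(1)=P^-_{Q'}(1)\geq
P^+_{Q''}(1)=P^+_Q(1).
$$
Thus \eqref{ineq} is an equality for every $d$, and
$$
P^+_Q(t)=t^{n_-}(1+t)^{n_+-n_-}P^+_{Q'}(t^{-1}).
$$
In particular, the two sides vanish for the same $(v_s)_{s\neq p}$. Now
substitute $n_-=[-\theta_p]_++\sum_s[b_{ps}]_+v_s$ and
$n_+-n_-=\theta_p+\sum_sb_{sp}v_s$, and sum over the $v_s$.
\end{proof}

\subsection{Braid moves}

A {\em move} on a periodic word replaces $ij$ by $ji$ for distinct
non-adjacent $i,j$, or $iji$ by $jij$ for adjacent $i,j$. It is
performed in all periods at once. We call it {\em admissible} if all rows
have at least two elements, both before and after the move. Rows are
identified through the corresponding $\nu$--orbits in $\Delta$.

\begin{prop}\label{braid}
Suppose that $\w'$ is obtained from $\w$ by admissible moves, and that
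$\chi_m$ is defined for all $m\in M_\w$. Then there are a bijection
$m\mapsto m'$ from $M_\w$ to $M_{\w'}$ and a field isomorphism
$\Phi:\C(M_{\w'})\to\C(M_\w)$ such that
$$
\Phi(\chi_{m'})=\chi_m,\qquad\Phi(\Yb_\rho)=\Yb_\rho,\qquad
(m\Yb_\rho)'=m'\,\Yb_\rho.
$$
The monomial $m'$ is dominant (resp., acyclic) if and only if $m$ is.
\end{prop}

\begin{proof}
A move of the first kind only renumbers the variables. Consider a move
of the second kind at the positions $1,2,3$. Put
$y=A_1^{-1}=Y_2/(Y_1Y_3)$ and, as in \cite{FHOO2},
\begin{equation}\label{subst}
\Phi(Y_1')=\frac{Y_3\,y}{1+y},\qquad\Phi(Y_2')=Y_1Y_3,\qquad
\Phi(Y_3')=Y_1(1+y).
\end{equation}
On the exponents of these three variables, define $m\mapsto m'$ by
Lusztig's rule \cite[42.1]{L}:
\begin{equation}\label{trop}
(a,b,c)\mapsto\big(b+c-\min(a,c),\ \min(a,c),\ a+b-\min(a,c)\big).
\end{equation}
The other variables and exponents are unchanged. The reverse move gives
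the inverse maps. Since $\Phi(Y_1'Y_3')=Y_2$, all assertions except
$\Phi(\chi_{m'})=\chi_m$ are immediate.

Regard an index $t$ as the interval $(t,t^+)$, and let $p=(1,3)$. Match
the intervals of the two words by keeping their endpoints outside the
modified positions. Four intervals have exactly one endpoint in
$\{1,2,3\}$. The table shows the factor that these positions contribute to
$A_s$ and to $A'_s$.
$$
\begin{array}{c|cccc}
s&\text{ends at }1&\text{starts at }2&\text{ends at }2&
\text{starts at }3\\ \hline
b_{ps}&1&1&-1&-1\\
A_s&Y_1&Y_2/Y_3&Y_2/Y_1&Y_3\\
A_s'&Y_2'/Y_1'&Y_3'&Y_1'&Y_2'/Y_3'
\end{array}
$$
These four intervals are distinct modulo $L$. Indeed, $i$ and $j$ lie in
different rows because $\nu$ preserves the bipartition, and by
admissibility these rows of $\w$ have at least three and two elements
respectively. All other $b_{ps}$ vanish. Any other occurrence of
$Y_1,Y_2,Y_3$ in an $A_s$, $s\ne p$, is through $Y_1Y_3$ or $Y_2$, and
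these are replaced by $Y_2'$ and $Y_1'Y_3'$. It follows that
$y_s=A_s^{-1}$ and $y'_s=\Phi(A_s'^{-1})$ are related by \eqref{yprime}.

We have $\theta_p(m)=a-c$, and \eqref{trop} shows that $\theta(m')$ is
the mutation of $\theta(m)$. The linear map that agrees with
\eqref{trop} for $a\geq c$ sends $y^{-1}$ to $A_p'^{-1}$ and
$y_sy^{[b_{ps}]_+}$ to $A_s'^{-1}$. It pulls $\theta_p$ back to
$-\theta_p$, and $\theta_s$ back to
$\theta_s+[b_{ps}]_+\theta_p$. Hence $B_{\w'}$ is the mutation of
$B_\w$. Finally, checking the cases $a\geq c$ and $a\leq c$, we find that
$$
\Phi(m')=m\,y^{[c-a]_+}(1+y)^{a-c}.
$$
Proposition \ref{mutation} now gives $\Phi(\chi_{m'})=\chi_m$.
\end{proof}

\section{The Frobenius homomorphism}

\subsection{Frobenius pull-backs}

Let ${\mathfrak G}$ be the affine Lie algebra of level zero with the
Cartan matrix $(l_jC_{ij}/l_i)$. Let $\g_\Delta$ be the simple Lie algebra
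of type $\Delta$. There are three possibilities:
\begin{itemize}
\item in case (I) with $r\nmid l$, and in case (III), ${\mathfrak G}$ is
the loop algebra of ${\mathfrak s}=\g$;
\item in case (II), it is the loop algebra of ${\mathfrak s}=\g_\Delta$;
\item in case (I) with $r\mid l$, it is the twisted loop algebra of
${\mathfrak s}=\g_\Delta$.
\end{itemize}
We call the last one the {\em divisible case}. The nodes of
${\mathfrak s}$ are always the $\nu$--orbits in $\Delta$, that is, the
rows. Let $V_\la$ be the irreducible ${\mathfrak s}$--module of highest
weight $\la$, and $s_\la(\Yb)$ its character written in the variables
$\Yb_\rho$. Let $V_\la(x)$ be the evaluation ${\mathfrak G}$--module at
$x\in\C^\times$.

\begin{lem}\label{frob}
Every finite-dimensional weight module $V$ over ${\mathfrak G}$ gives a
$\Ur$--module $\Fr^*V$ on which all $e_i,f_i$ act by zero. The functor
$\Fr^*$ is exact and fully faithful, preserves irreducibility, and
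replaces the $i$-th fundamental weight by $l_i\om_i$. Moreover,
$\Fr^*(V\otimes V')\simeq\Fr^*V\otimes\Fr^*V'$.
\end{lem}

\begin{proof}
The diagram $\hat I$ has a bipartition $a:\hat I\to\{0,1\}$. Let
$\bar e_i,\bar f_i,\bar h_i$ be the Chevalley generators of
${\mathfrak G}$, and let $K_i$ act on the weight $\mu$ by the sign
$K_i(\mu)=\ep_i^{l_i^2\mu(\bar h_i)}$. We use Lusztig's Frobenius
homomorphism \cite[35.1.9]{L}, which exists by \eqref{hyp}, and his
isomorphism \cite[33.2.3]{L}; see also \cite[Section 4]{FM2}. They give
an action of $\Ur$ on $V$ with
$$
e_i,f_i\mapsto0,\qquad e_i^{(l_i)}\mapsto\bar e_iK_i^{a_i},\qquad
f_i^{(l_i)}\mapsto\pm\bar f_iK_i^{1-a_i}.
$$
This has all the stated properties except possibly the last. To obtain
the last one we adjust a sign.

Let $\sum n_i\bar\al_i$, with $n_0=1$, be the null root. Since
$\prod K_i^{n_i}=1$, we have
$$
\kappa:=\prod K_i^{a_in_i}=\prod K_i^{(1-a_i)n_i}.
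$$
The signs $K_i(\bar\al_j)=K_j(\bar\al_i)$ equal $1$ unless $i\sim j$. So
one of the two expressions shows that $\kappa(\bar\al_j)=1$, and $\kappa$
commutes with ${\mathfrak G}$. We define $\Fr^*V$ by the formulas above
with $\bar e_0,\bar f_0$ replaced by $\kappa\bar e_0,\kappa\bar f_0$.

For $i\in I$, the coproduct of $\Ur$ makes $\bar e_i$ act on a tensor
product as $\bar e_i\otimes K_i^{a_i}+K_i^{1-a_i}\otimes\bar e_i$, and
similarly for $\bar f_i$. On each pair of cosets of the root lattice,
choose signs $J(\la,\mu)$ with
$$
J(\la+\bar\al_i,\mu)=K_i(\mu)^{a_i}J(\la,\mu),\qquad
J(\la,\mu+\bar\al_i)=K_i(\la)^{1-a_i}J(\la,\mu)
$$
for $i\in I$. These conditions are compatible because $a_i=1-a_j$ for
$i\sim j$. Conjugation by $J$ gives the usual coproduct for $i\in I$. For
$i=0$ the two identities hold up to the factors $\kappa(\mu)$ and
$\kappa(\la)$, which our adjustment cancels.
\end{proof}

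\subsection{The decomposition theorem}

\begin{thm}\label{decomp}
There are a point $x$ and a permutation $\pi$ of the rows, preserving
their images in $I$, such that $V(\Yb^{\pi\la})\simeq\Fr^*V_\la(x)$ for
all dominant $\la$. The $\ep$--characters of these modules lie in
$\Z[\Yb_\rho^{\pm1}]$. For acyclic $m$,
$$
V(m\Yb^\la)\simeq V(m)\otimes V(\Yb^\la).
$$
Outside the divisible case, $\pi=1$ and
$\chi_\ep(V(\Yb^\la))=s_\la(\Yb)$.
\end{thm}

\begin{proof}
The $x^\pm_{i,p}$ act by zero on a Frobenius pull-back, so the
eigenvalues of $\phi_i^\pm(z)$ are constant. Hence all its monomials are
Laurent monomials in spectral shifts of the $\Yb_\rho$. For a fundamental
weight $\om$, the highest monomial of $\Fr^*V_\om(x)$ is a single such
shift, by comparison of weights.

Spectral shifts rescale $e_0,f_0$, and therefore move the point
$x$. Choose $x$ so that this monomial lies in $M_\w$ for one $\om$. Then
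all monomials of the tensor powers of $\Fr^*V_\om(x)$ lie in
$M_\w$. For each fundamental $\om'$, some $V_{p\om'}$ with $p>0$ occurs in
a tensor power of $V_\om$. So the highest monomial of
$\Fr^*V_{\om'}(x)$ also lies in $M_\w$. Distinct $\om'$ give
non-isomorphic modules, hence distinct rows. This defines $\pi$, and the
first two assertions follow by taking tensor products.

Let $V=V(\Yb^\la)$. On $V(m)\otimes V_\mu$, where $V_\mu$ is a weight
space, $e_i$ and $f_i$ act through the first factor up to sign. By Lemma
\ref{small}, $V(m)\otimes V$ is semisimple as a graded module over the
algebra generated by the $e_i,f_i,k_i^{\pm1}$, and the $V(m)\otimes V_\mu$
are its isotypic components. So each $\Ur$--submodule has the form
$V(m)\otimes V'$ with $V'$ graded. The element $e_i^{(l_i)}$ acts as
$e_i^{(l_i)}\otimes1+k_i^{l_i}\otimes e_i^{(l_i)}$, and similarly for
$f_i^{(l_i)}$. Hence $V'$ is a submodule of $V$. This proves that the
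tensor product is irreducible.

Outside the divisible case there is one row over each $i\in I$. Then a
monomial in the $\Yb_\rho$ is determined by its weight, which gives the
last assertion.
\end{proof}

In the divisible case the weights do not separate the rows. We will
determine the characters in that case together with the duality.

\section{Langlands duality and $\ep$--characters}\label{duality}

Let $(l,l')$ and $j$ be as in the table of the Introduction. We compare
the algebra $\Ur\G$ of case (I) with an algebra
$U^{\on{res}}_{\ep'}\G'$. The latter is of case (III) if $r\nmid l$, and
of case (II) if $r\mid l$. Let $\w,\w'$ be their words. They have the
same period $ln=l'N$. They also have the same twist, after replacing $\si$
by $\si^{-1}$ in the definition of $\w$ if necessary.

\subsection{Comparison of the words}

\begin{lem}\label{conj}
The word $\w'$ is obtained from $\w$ by admissible moves and a shift of
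the numbering.
\end{lem}

\begin{proof}
We cut a period of $\w$ into $j$ segments of equal length. They differ by
powers of $\si$, so it suffices to describe the moves in one of them.

{\em Types $B_n$ and $C_n$.} The segment is
$b\,\si(b)\dots\si^{N-1}(b)$. Its length $nN$ is the number of positive
roots of $\Delta$. The transformation $s_{j_1}\cdots s_{j_n}\si$ of the
root space has characteristic polynomial $t^N+1$. Indeed, for $A_{2n-1}$
it is minus an $N$--cycle, and for $D_{n+1}$ it is a Coxeter element of
type $B_N$. Its $N$-th power is therefore $-1$, so the segment is a
reduced word for the longest element of the Weyl group. So is $c^n$,
because the Coxeter number of $\Delta$ is $2n$. Any two reduced words for
this element are connected by moves, and all of them contain every
letter. Since $j\geq2$, the moves are admissible.

{\em Type $F_4$.} Label $E_6$ as a path $a,b,x,B,A$ with $y$ attached to
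$x$. The segment is $abxy\,ABxy\,abxy$. Using commutations freely, we
get
\begin{align*}
abxAB(yxy)abxy&\to abA(xBx)yxabxy\\
&\to abABxBya(xbx)y\to abABxByabxby.
\end{align*}
Now start the segments at the last two letters. Since consecutive segments
differ by $\si$, the new segment is $byABabxbyABx$. It transforms as
$$
(bab)yABxbyABx\to abayABxbyABx.
$$
Shift the last $x$ to the front. Up to commutations, the result is
$(axA\,bBy)^2$. All these segments contain every letter, so the moves are
admissible.

{\em Type $G_2$.} Let $x$ be the central vertex of $D_4$, and let $\si$
permute the others as $1\to2\to3\to1$. The segment $1x2x$ becomes
$12x2$. Consecutive segments differ by $\si^2$, so a shift by one letter
gives $312x$. During these moves the $u$-th segment always contains
$x,\si^{2u}(1),\si^{2u}(2)$. Since $j\geq4$, the moves are admissible.

In each case we have reached a word in which the two classes of the
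bipartition alternate, and this is $\w'$ up to commutations and a shift.
\end{proof}

\subsection{The duality theorem}

Let $m\mapsto m'$ and $\Phi$ be given by Proposition \ref{braid} and Lemma
\ref{conj}. They are compositions of the maps \eqref{trop} and
\eqref{subst}.

\begin{thm}\label{main}
There is a ring isomorphism
$$
\Rep_0\Ur\G\simeq\Rep_0U^{\on{res}}_{\ep'}\G',\qquad
[V(m)]\mapsto[V(m')].
$$
It is bijective on irreducible modules, on those with acyclic highest
monomial, and on irreducible Frobenius pull-backs. If $m=m_0\Yb^\la$ is
dominant and $m_0$ is acyclic, then
\begin{equation}\label{final}
\chi_\ep(V(m))=\Phi\big(\chi_{\ep'}(V(m'))\big)=\chi_{m_0}\,s_\la(\Yb).
\end{equation}
\end{thm}

\begin{proof}
Both character maps are injective ring homomorphisms, so it suffices to
prove \eqref{final}. The Lie algebra ${\mathfrak s}$ is the same on the two
sides. The second equality follows from Theorems \ref{acyclic} and
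\ref{decomp} and Proposition \ref{braid}. If $r\nmid l$, so does the
first.

Let $r\mid l$. It remains to prove that
$\chi_\ep(V(\Yb^\la))=s_\la(\Yb)$. Identify $\Z[\Yb_\rho^{\pm1}]$ with the
group ring of the weight lattice of $\g_\Delta$, and put
$\tilde s_\la=\chi_\ep(\Fr^*V_\la(x))$. The map $s_\la\mapsto\tilde s_\la$
is a ring homomorphism by Lemma \ref{frob}.

We first show that $\tilde s_\la$ is invariant under the Weyl group. Let
$R,R'$ be the images of $\chi_\ep,\chi_{\ep'}$. Each is generated by the
characters of acyclic modules, so $\Phi(R')=R$. Since $\Phi$ fixes the
$\Yb_\rho$, we have $\tilde s_\la\in R'$. The elements $\chi_{m'}$,
$m'\in M_{\w'}$, are linearly independent, because $m'$ is the only term
of highest weight in $\chi_{m'}$. By the second equality in \eqref{final},
$R'\cap\Z[\Yb_\rho^{\pm1}]$ is then spanned by the $s_\mu$. This proves the
invariance.

Next let $\om$ be fundamental. The polynomial $\tilde s_\om$ has
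non-negative coefficients and contains $\Yb^{\pi\om}$. Its restriction to
the $\si$--fixed part of the Cartan subalgebra is the ordinary character
of $V_\om(x)$. As $\pi\om$ is $\si$--conjugate to $\om$, this is also the
restriction of $s_{\pi\om}$. We claim that $\tilde s_\om=s_{\pi\om}$.

If $\om$ is minuscule, this follows from the invariance and the equality
of dimensions. Otherwise $V_\om$ occurs in a tensor product of minuscule
modules, so the exponents of $\tilde s_\om$ lie in one coset of the root
lattice. Hence $\tilde s_\om-s_{\pi\om}$ is a combination of the orbit sums
of those dominant weights in this coset whose restrictions are weights of
$V_\om(x)$. In Bourbaki's numbering, with $\pi\om$ listed first and
$\om_0=0$, these weights are as follows, up to $\si$:
$$
D_N:\ \{\om_i,\om_{i-2},\dots\};\qquad
E_6:\ \{\om_2,0\},\ \ \{\om_3,\om_6\},\ \
\{\om_4,\,\om_1+\om_6,\,\om_2,\,0\}.
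$$
Within each list the heights are distinct, and the height of a weight is
determined by its restriction. So a non-zero combination has non-zero
restriction. The claim follows.

Finally, $V_{\om_i}^{\otimes2}$ contains $V_{2\om_i-\al_i}$. Therefore
$\pi(2\om_i-\al_i)$ is an exponent of $s_{\pi\om_i}^2$. The map $\pi$
preserves heights, so this exponent has height one less than
$2\pi\om_i$. It must then equal $2\pi\om_i-\al_{\pi i}$. Thus
$\pi\al_i=\al_{\pi i}$, and $\pi$ is an automorphism of $\Delta$. The ring
homomorphisms $s_\la\mapsto\tilde s_\la$ and $s_\la\mapsto s_{\pi\la}$ agree
on generators, so they coincide. Since
$\Fr^*V_\la(x)=V(\Yb^{\pi\la})$, the theorem is proved.
\end{proof}

\subsection{An example}

Let $\g=G_2$, with long node $1$ and short node $2$, and let $l\geq8$ be
even. The dual algebra is $D_4^{(3)}$ with $\ep'^2$ of order $3l/2$ if
$3\nmid l$, and $D_4^{(1)}$ with $\ep'^2$ of order $l/2$ if $3\mid
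l$. The duality consists of one move \eqref{subst} for each triple
$Y_{2,\ep^{4u+1}},Y_{1,\ep^{4u+2}},Y_{2,\ep^{4u+3}}$.

By \eqref{trop}, the modules $V(Y_{2,\ep})$ and $V(Y_{2,\ep^3})$ correspond
to two consecutive fundamental modules at an outer vertex of $D_4$. The
fundamental module $V(Y_{1,\ep^2})$ corresponds to the
Kirillov--Reshetikhin module of length two at that vertex. The
Kirillov--Reshetikhin module $V(Y_{2,\ep}Y_{2,\ep^3})$ corresponds to a
fundamental module at the central vertex. So the duality preserves the
relation
$$
[V(Y_{2,\ep})]\,[V(Y_{2,\ep^3})]=[V(Y_{2,\ep}Y_{2,\ep^3})]+[V(Y_{1,\ep^2})],
$$
but it exchanges the roles of the highest and the lower composition
factors.

\begin{thebibliography}{FHOO2}

\bibitem[B]{B} J.~Beck, {\em Braid group action and quantum affine
algebras}, Comm. Math. Phys. {\bf 165} (1994).

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, {\em Faisceaux
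pervers}, Ast\'erisque {\bf 100} (1982).

\bibitem[CP]{CP} V.~Chari, A.~Pressley, {\em Quantum affine algebras at
roots of unity}, Represent. Theory {\bf 1} (1997).

\bibitem[Da]{Da} I.~Damiani, {\em From the Drinfeld realization to the
Drinfeld--Jimbo presentation of affine quantum algebras: injectivity},
Publ. RIMS {\bf 51} (2015).

\bibitem[De]{De} P.~Deligne, {\em Th\'eorie de Hodge III}, Publ. Math.
IH\'ES {\bf 44} (1974).

\bibitem[DWZ]{DWZ} H.~Derksen, J.~Weyman, A.~Zelevinsky, {\em Quivers with
potentials and their representations II}, J. Amer. Math. Soc. {\bf 23}
(2010).

\bibitem[FH]{FH} E.~Frenkel, D.~Hernandez, {\em Langlands duality for
finite-dimensional representations of quantum affine algebras},
arXiv:0902.0447.

\bibitem[FM1]{FM1} E.~Frenkel, E.~Mukhin, {\em Combinatorics of
$q$--characters of finite-dimensional representations of quantum affine
algebras}, Comm. Math. Phys. {\bf 216} (2001).

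\bibitem[FM2]{FM2} E.~Frenkel, E.~Mukhin, {\em The $q$--characters at roots
of unity}, arXiv:math/0101018.

\bibitem[FHOO1]{FHOO1} R.~Fujita, D.~Hernandez, S.-j.~Oh, H.~Oya, {\em
Isomorphisms among quantum Grothendieck rings and propagation of
positivity}, arXiv:2101.07489.

\bibitem[FHOO2]{FHOO2} R.~Fujita, D.~Hernandez, S.-j.~Oh, H.~Oya, {\em
Isomorphisms among quantum Grothendieck rings and cluster algebras},
arXiv:2304.02562.

\bibitem[H1]{H1} D.~Hernandez, {\em The $t$--analogs of $q$--characters at
roots of unity for quantum affine algebras and beyond},
arXiv:math/0305366.

\bibitem[H2]{H2} D.~Hernandez, {\em Kirillov--Reshetikhin conjecture: the
general case}, arXiv:0704.2838.

\bibitem[K]{K} M.~Kashiwara, {\em On level-zero representations of quantized
affine algebras}, Duke Math. J. {\bf 112} (2002).

\bibitem[KKO]{KKO} M.~Kashiwara, M.~Kim, S.-j.~Oh, {\em Monoidal categories
of modules over quantum affine algebras of type A and B}, Proc. London
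Math. Soc. {\bf 118} (2019).

\bibitem[KO]{KO} M.~Kashiwara, S.-j.~Oh, {\em Categorical relations between
Langlands dual quantum affine algebras: doubly laced types},
arXiv:1705.07542.

\bibitem[KS]{KS} M.~Kontsevich, Y.~Soibelman, {\em Cohomological Hall
algebra, exponential Hodge structures and motivic Donaldson--Thomas
invariants}, Commun. Number Theory Phys. {\bf 5} (2011).

\bibitem[L]{L} G.~Lusztig, {\em Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem[Ng]{Ng} K.~Nagao, {\em Donaldson--Thomas theory and cluster
algebras}, Duke Math. J. {\bf 162} (2013).

\bibitem[Na]{Na} H.~Nakajima, {\em Quiver varieties and $t$--analogs of
$q$--characters of quantum affine algebras}, Ann. of Math. {\bf 160} (2004).

\bibitem[N1]{N1} A.~Negu\c{t}, {\em Category ${\mathcal O}$ for quantum loop
algebras}, arXiv:2501.00724.

\bibitem[N2]{N2} A.~Negu\c{t}, {\em Quiver moduli and quantum loop algebras},
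arXiv:2509.20815.

\bibitem[N3]{N3} A.~Negu\c{t}, {\em $q,t$--characters via shuffle algebras},
arXiv:2612.11690.

\bibitem[NW]{NW} A.~Negu\c{t}, K.~Wang, {\em Folding shuffle algebras and
twisted $q$--characters}, arXiv:2606.02471.

\bibitem[OS]{OS} S.-j.~Oh, T.~Scrimshaw, {\em Categorical relations between
Langlands dual quantum affine algebras: exceptional cases},
arXiv:1802.09253.

\end{thebibliography}

\end{document}
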